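\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}

\title[Powers of three general binary forms]{Powers of the ideal of three
  general binary forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $I$ be generated by three general forms of degree $d$ in $\bC[x,y]$.
  Boij, Fr\"oberg and Lundqvist found the Hilbert series and the graded Betti
  numbers of $\bC[x,y]/I^k$ for $k\ge d-2$. We give a short elementary proof
  of their theorem. The main point is that one of their test ideals becomes a
  product of monomial complete intersections when it is multiplied by
  $(x,y)$. The same method gives their formula for four quadrics in three
  variables.
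\end{abstract}

\maketitle

\section{Introduction}

Fix $r$ general forms of degree $d$ in $S=\bC[x_1,\ldots,x_n]$, and let $I$ be
the ideal they generate. What is the Hilbert series of $S/I^k$? For $r\le n$
the forms are a regular sequence, and the answer can be found in
\cite{GuardoVanTuyl}. For $k=1$ it is predicted by Fr\"oberg's conjecture,
which is a theorem for $n=2$ (\cite{Froberg}), for $n=3$ (\cite{Anick}) and
for $r=n+1$ (\cite{Stanley}). Higher powers with $r=n+1$ were taken up by
Boij, Fr\"oberg and Lundqvist. Their main result, \cite[Theorem 6]{BFL}, says
that for $n=2$, $d\ge3$ and $k\ge d-2$ the algebra $S/I^k$ has dimension
$\binom{d-1}{2}$ in degree $dk$ and vanishes above that degree, and it gives
the Betti numbers. For $k\gg0$ the vanishing also follows from
\cite{EisenbudHarris}, but with no explicit bound on $k$. The only proof of the
full statement that we know of is the one in \cite{BFL}. It combines a geometric
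computation of the degree of a hypersurface, a count of monomials for one
test ideal, and an induction with binomial expansions for a second test ideal,
\[
  J=(x^d,\;y^d,\;x^{d-1}y+xy^{d-1}).
\]

We will prove the theorem using $J$ alone, with no geometry and no division
into cases. The new observation is that $(x,y)J$ is a monomial ideal, namely
$(x,y)^2(x^{d-1},y^{d-1})$. The vanishing in degree $dk+1$, which is the
hardest step in \cite{BFL}, can then be read off from the exponents. The
identity is an instance of the classical Dedekind--Mertens formula (see
\cite{CVV}) for the product $(x+yT)(x^{d-1}+y^{d-1}T)$, and we check it
directly. In degree $dk$ we give a basis. It spans because of a classical
determinantal relation (compare \cite{SederbergChen}), and it is independent
by the leading monomial argument of \cite[Lemma 4]{BFL}. The test ideals and
the idea of specializing to them are from \cite{BFL}, but no result from that
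paper is used.

We write $\fm$ for the ideal generated by the variables, $S_i$ for the space
of forms of degree $i$, and $R(t)$ for the Hilbert series of a graded algebra
$R$. A statement holds for general forms if it holds on a nonempty Zariski
open subset of the space of coefficients.

\section{Powers of ideals with $n+1$ general generators}

Put $R_{n,d,k}=S/I^k$, where $I=(f_1,\ldots,f_{n+1})$ and the $f_i$ are
general forms of degree $d$. The ideal $I^k$ is generated in degree $dk$. To
get the Hilbert series, it is therefore enough to show that
$\fm I^k=\fm^{dk+1}$ and to find a basis of $(I^k)_{dk}$.

\subsection{The case $n=2$}\label{binary}
Let $S=\bC[x,y]$ and $d\ge3$. Put $g=x^{d-1}y+xy^{d-1}$, so that
$J=(x^d,y^d,g)$.

\begin{lm}\label{lm:monomial}
  For all $k\ge1$ we have $\fm J^k=\fm^{k+1}(x^{d-1},y^{d-1})^k$. If
  $k\ge d-3$, this ideal is $\fm^{dk+1}$.
\end{lm}

\begin{proof}
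  Let $Q=(x^{d-1},y^{d-1})$. Modulo $\fm(x^d,y^d)$ we have
  $xg\equiv x^2y^{d-1}$ and $yg\equiv x^{d-1}y^2$. Hence
  \[
    \fm J=(x^{d+1},\,x^dy,\,x^{d-1}y^2,\,x^2y^{d-1},\,xy^d,\,y^{d+1})
    =\fm\cdot\fm Q.
  \]
  Replacing the factors $J$ by $\fm Q$ one at a time gives
  $\fm J^k=\fm^{k+1}Q^k$. This ideal is generated by the monomials of degree
  $dk+1$ in which the exponent of $x$ is
  \[
    i+(d-1)j,\qquad 0\le i\le k+1,\quad 0\le j\le k.
  \]
  If $k+1\ge d-2$, these exponents run from $0$ to $dk+1$ without gaps.
\end{proof}

For any $f_1,f_2,f_3\in S_d$, let $\mathcal B_k$ be the family of products
\[
  f_1^af_2^bf_3^c,\qquad a,b,c\ge0,\quad a+b+c=k,\quad c<d.
\]

\begin{lm}\label{lm:basis}
  If $f_1$ and $f_2$ are coprime, then $\mathcal B_k$ spans the degree $dk$
  part of $(f_1,f_2,f_3)^k$. If $(f_1,f_2,f_3)$ is the triple $(x^d,y^d,g)$,
  then $\mathcal B_k$ is linearly independent.
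\end{lm}

\begin{proof}
  For coprime $f_1,f_2$, Sylvester's map
  \begin{equation}\label{sylvester}
    S_{d-1}\oplus S_{d-1}\longrightarrow S_{2d-1},\qquad
    (p,q)\mapsto pf_1+qf_2,
  \end{equation}
  is injective. It is then bijective, as both sides have dimension $2d$. So if
  $v$ is the column of the $d$ monomials of degree $d-1$, there are constant
  $d\times d$ matrices $A$ and $B$ with $f_3v=(f_1A+f_2B)v$. Since $v\ne0$,
  \begin{equation}\label{det}
    \det(f_3E-f_1A-f_2B)=0,
  \end{equation}
  where $E$ is the identity matrix. This writes $f_3^d$ as a linear
  combination of $\mathcal B_d$, and lets us lower the exponent of $f_3$ in
  any product until it is less than $d$. Thus $\mathcal B_k$ spans.

  The least exponent of $x$ occurring in $x^{da}y^{db}g^c$ is $da+c$. These
  numbers are distinct because $0\le c<d$, which proves the independence.
\end{proof}

\begin{tm}[Boij--Fr\"oberg--Lundqvist]\label{main}
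  Let $d\ge3$ and $k\ge d-2$. Then
  \[
    R_{2,d,k}(t)=\sum_{i=0}^{dk-1}(i+1)t^i+\binom{d-1}{2}t^{dk},
  \]
  and the graded Betti numbers are zero apart from
  \[
    \beta_{0,0}=1,\quad \beta_{1,dk}=\frac{2dk-d^2+3d}{2},\quad
    \beta_{2,dk+1}=dk-d^2+3d-2,\quad \beta_{2,dk+2}=\binom{d-1}{2}.
  \]
\end{tm}

\begin{proof}
  Consider the following conditions on $f_1,f_2,f_3\in S_d$ and
  $I=(f_1,f_2,f_3)$.
  \begin{enumerate}
  \item[(a)] $f_1$ and $f_2$ are coprime, that is, the map \eqref{sylvester}
    is injective.
  \item[(b)] $\mathcal B_k$ is linearly independent.
  \item[(c)] $\fm I^k=\fm^{dk+1}$, that is, $x$ and $y$ times the generators
    of $I^k$ span $S_{dk+1}$.
  \end{enumerate}
  Each says that a matrix, with entries polynomial in the coefficients of the
  $f_i$, has full row rank or full column rank, so each is open. By
  Lemmas~\ref{lm:monomial} and~\ref{lm:basis} they hold for $(x^d,y^d,g)$,
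  and hence for general forms.

  By (c), the algebra $R_{2,d,k}$ vanishes above degree $dk$. By (a), (b) and
  Lemma~\ref{lm:basis}, the family $\mathcal B_k$ is a basis of
  $(I^k)_{dk}$. Put $\delta=\binom{d-1}{2}$. Since $k\ge d-2$, this basis has
  \[
    \sum_{c=0}^{d-1}(k-c+1)=d(k+1)-\binom d2=dk+1-\delta
  \]
  elements, while $\dim S_{dk}=dk+1$. This gives the Hilbert series.

  In the minimal free resolution $0\to F_2\to F_1\to S$ of $R_{2,d,k}$, the
  generators of $F_1$ have degree $dk$, so those of $F_2$ have larger degree.
  Hence no cancellation occurs in
  \[
    \sum_{i,j}(-1)^i\beta_{i,j}t^j=(1-t)^2R_{2,d,k}(t)
    =1-(dk+1-\delta)t^{dk}+(dk-2\delta)t^{dk+1}+\delta t^{dk+2},
  \]
  and the coefficients give the stated Betti numbers.
\end{proof}

\begin{rmk}
  The proof works over any infinite field, and it shows that $S/J^k$ itself
  has this Hilbert series and these Betti numbers over every field.
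\end{rmk}

\begin{rmk}
  One open set serves for all $k\ge d-2$. Assume (a), together with (b) for
  $k=d-1$ and (c) for $k=d-2$. Since \eqref{sylvester} is onto,
  $\fm^jI=\fm^{j+d}$ for $j\ge d-1$, so (c) passes from $k$ to $k+1$. The
  $f_i$ satisfy no relation of degree less than $d$, so the relation
  \eqref{det} is irreducible. The coprime forms $f_1,f_2$ are algebraically
  independent, so by Gauss's lemma $f_3$ has degree $d$ over $\bC(f_1,f_2)$.
  This gives (b) for all $k$.
\end{rmk}

\subsection{The case $n=3$, $d=2$}
The same two steps prove \cite[Theorem 8]{BFL}, which is not needed for
Theorem~\ref{main}. Now let $S=\bC[x,y,z]$. We use the test ideal
$J=(x^2,y^2,z^2,g)$ of \cite[Lemma 9]{BFL}, where $g=xy+xz+yz$.

\begin{tm}[Boij--Fr\"oberg--Lundqvist]
  For all $k\ge1$,
  \[
    R_{3,2,k}(t)=\sum_{i=0}^{2k-1}\binom{i+2}{2}t^i+(3k-1)t^{2k}.
  \]
\end{tm}

\begin{proof}
  Modulo $\fm(x^2,y^2,z^2)$ we have $xg\equiv xyz$. Thus
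  $\fm J=\fm\cdot\fm^2$, and $\fm J^k=\fm^{2k+1}$.

  Let $\mathcal B_k$ be the family of products of $k$ of the forms
  $f_1,\ldots,f_4$ in which $f_4$ occurs at most three times. For the
  generators of $J$ this family is independent. Otherwise $g$ would be a root
  of a nonzero polynomial of degree at most three over $\bC[x^2,y^2,z^2]$.
  Changing the sign of $x$, of $y$ or of $z$ would then give three more
  roots, and the four roots would be distinct.

  By openness, general quadrics satisfy $\fm I^k=\fm^{2k+1}$, the family
  $\mathcal B_k$ is independent, and $f_1,f_2,f_3$ is a regular sequence. Then
  $S/(f_1,f_2,f_3)$ has Hilbert series $(1+t)^3$. By Nakayama's lemma, the
  module $\bigoplus_i S_{2i+1}$ over $P=\bC[f_1,f_2,f_3]$ is generated by
  three linear forms and one cubic. If $v$ is the column of these four forms,
  then $f_4v=Mv$ for a matrix $M$ over $P$, and so $\det(f_4E-M)=0$. The
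  degree eight part of this equation writes $f_4^4$ as a linear combination
  of $\mathcal B_4$. Hence $\mathcal B_k$ is a basis of $(I^k)_{2k}$, and the
  dimension of $R_{3,2,k}$ in degree $2k$ is
  \[
    \binom{2k+2}{2}-\sum_{c=0}^{3}\binom{k-c+2}{2}
    =(2k^2+3k+1)-(2k^2+2)=3k-1.\qedhere
  \]
\end{proof}

\end{document}
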